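\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BV}{\bigtriangleup}
\newcommand{\ep}{\varepsilon}

\title[The Hochschild cohomology ring in homogeneous coordinates]{The Batalin-Vilkovisky structure over the Hochschild cohomology ring of a group algebra in homogeneous coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu and Zhou's explicit realizations of the additive decomposition of the Hochschild cohomology ring of a finite group algebra, and of their formulae for the cup product and the Batalin-Vilkovisky operator. The proof consists of one substitution in the Hochschild cochains and one telescoping sum.
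\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group, $k$ is a field, and $X\subset G$ is a set meeting each conjugacy class exactly once. As a graded vector space, the Hochschild cohomology of $kG$ splits according to the centralizers $C_G(x)$:
$$HH^*(kG)\simeq \bigoplus_{x\in X}H^*(C_G(x),k);$$
see \cite{Benson,SW}, and \cite{Burghelea} for homology. The left side carries a cup product, a Lie bracket and a Batalin-Vilkovisky (BV) operator $\BV$ (\cite{Tradler}). To compute with these on the right side, one wants the isomorphism and its inverse as formulae on cochains.

The cup product was treated by Holm (\cite{Holm}) and by Cibils and Solotar (\cite{CS}) for abelian groups, and by Siegel and Witherspoon (\cite{SW}) in general. Liu and Zhou (\cite{LZ}) found two realizations of the decomposition on cochains and deduced formulae for the cup product and for $\BV$, hence for the bracket. Liu, Wang and Zhou (\cite{LWZ}) added an explicit homotopy, which is used in \cite{BLLWWZ} to transfer $A_\infty$-structures. Benson, Kessar and Linckelmann (\cite{BKL}) described $\BV$ on cohomology classes by a different method, based on the Connes exact sequence. Our aim is a simpler proof of the theorems of \cite{LZ}, with exactly the same formulae.

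The proof in \cite{LZ} makes six successive isomorphisms explicit, and constructs comparison maps for two pairs of resolutions along the way. We replace this by a single substitution. A Hochschild cochain $\varphi$ is regarded as the function
$$\varphi[a_0,\dots,a_n]=a_0\,\varphi(a_0^{-1}a_1,\dots,a_{n-1}^{-1}a_n)\,a_n^{-1}\in kG$$
of $n+1$ ``vertices'' $a_j\in G$. Then the differential deletes a vertex, the cup product cuts the list of vertices in two, $\BV$ rotates it, and the two realizations differ by reading it backwards. The decomposition amounts to taking the coefficient of $x$ and moving every vertex into $C_G(x)$. The proofs of the theorems use no resolution, adjunction or duality with homology, and they do not assume the abstract decomposition.

The ingredients are classical. Homogeneous group cochains go back to Eilenberg and Mac Lane (\cite{EM}), and the prism operator and the signed reversal of vertices are standard in topology (\cite{Hatcher}). The closest earlier argument concerns Hochschild and cyclic \emph{homology}. There Nistor (\cite{Nistor}) and Ji (\cite{Ji}) use tuples of vertices, a twisted rotation and a retraction onto the centralizer; see Engel's account in \cite[Section 2]{Engel}. The additive part of our proof is the cohomological counterpart of that argument, with the prism operator in place of the recursively defined homotopy in \cite{Engel}. A related description by the groupoid of the adjoint action is in \cite{Mishchenko}. Our contribution is the observation that the $kG$-valued substitution above handles the two realizations, the two products and $\BV$ together, each in a few lines.

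\medskip
Section 2 contains the telescoping sum, and Section 3 fixes the definitions. In Sections 4 and 5 we prove the two realizations, \cite[Theorems 6.3 and 5.1]{LZ}. Section 6 gives the cup product formulae, \cite[Theorems 7.1 and 7.2]{LZ}. Section 7 gives the formula for $\BV$ and the BV subalgebra $H^*(G,k)$, \cite[Theorem 8.2 and Corollary 8.4]{LZ}. All the identities between cochains proved below remain valid over any commutative ring $k$.

\section{How to move the vertices into a subgroup?}

Let $H$ be a subgroup of $G$, and let $S$ be either $H$ or $G$. A function $f[a_0,\dots,a_n]$ on $S^{n+1}$ is \emph{normalized} if it vanishes whenever two adjacent entries are equal. Let $D^n(S)^H$ be the space of normalized functions $S^{n+1}\to k$ such that $f[ha_0,\dots,ha_n]=f[a_0,\dots,a_n]$ for all $h\in H$. These spaces form a complex, with
$$(\delta f)[a_0,\dots,a_{n+1}]=\sum_{i=0}^{n+1}(-1)^if[a_0,\dots,\widehat{a_i},\dots,a_{n+1}].$$

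Choose representatives $\gamma_1=1,\gamma_2,\dots$ of the right cosets of $H$, and define $r:G\to H$ by $r(h\gamma_i)=h$. Then $r$ is the identity on $H$, and $r(ha)=h\,r(a)$ for $h\in H$, $a\in G$. Restriction, and applying $r$ to every vertex, give maps of complexes
$$\res: D^*(G)^H\longrightarrow D^*(H)^H,\qquad r^*: D^*(H)^H\longrightarrow D^*(G)^H.$$

\begin{Lem}\label{prism}
We have $\res\circ r^*=\id$ and $\id-r^*\circ\res=\delta s+s\delta$, where, for $f\in D^n(G)^H$,
$$(sf)[a_0,\dots,a_{n-1}]=\sum_{i=0}^{n-1}(-1)^if[r(a_0),\dots,r(a_i),a_i,\dots,a_{n-1}].$$
\end{Lem}

\begin{proof}
The first identity holds because $r$ fixes $H$. The function $sf$ is $H$-invariant because $r$ is equivariant. It is normalized because an equality $a_j=a_{j+1}$ produces two equal adjacent entries in every term. Put $b_j=r(a_j)$ and expand
$$(s\delta f)[a_0,\dots,a_n]=\sum_{i=0}^n(-1)^i(\delta f)[b_0,\dots,b_i,a_i,\dots,a_n].$$
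The term that deletes $b_j$ with $j<i$ has sign $(-1)^{i+j}$, and the term that deletes $a_j$ with $j>i$ has sign $(-1)^{i+j+1}$. These are exactly the terms of $(\delta sf)[a_0,\dots,a_n]$, with the opposite signs. Deleting $b_i$ or $a_i$ contributes $t_i-t_{i+1}$, where $t_i=f[b_0,\dots,b_{i-1},a_i,\dots,a_n]$. The sum of these contributions is $t_0-t_{n+1}=f[a_0,\dots,a_n]-f[b_0,\dots,b_n]$.
\end{proof}

\section{Reminder on Hochschild cohomology and group cohomology}

We follow the conventions of \cite{LZ}. The normalized Hochschild complex $C^*(kG)$, whose cohomology is $HH^*(kG)$, consists of the maps $\varphi:G^n\to kG$ that vanish when some argument is $1$. Its differential is
\begin{multline}\label{differential}
(\delta\varphi)(g_1,\dots,g_{n+1})=g_1\varphi(g_2,\dots,g_{n+1})+\sum_{i=1}^n(-1)^i\varphi(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})\\
+(-1)^{n+1}\varphi(g_1,\dots,g_n)g_{n+1}.
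\end{multline}
The cup product of cochains of degrees $n$ and $m$ is
$$(\varphi\cup\varphi')(g_1,\dots,g_{n+m})=\varphi(g_1,\dots,g_n)\,\varphi'(g_{n+1},\dots,g_{n+m}).$$
For $v\in kG$ and $g\in G$, let $\langle v,g\rangle$ be the coefficient of $g^{-1}$ in $v$. The operator $\BV:C^n(kG)\to C^{n-1}(kG)$ is zero for $n=0$, and for $n\geq1$ it is defined by
\begin{equation}\label{BVdef}
\langle(\BV\varphi)(g_1,\dots,g_{n-1}),g_n\rangle=\sum_{i=1}^n(-1)^{i(n-1)}\langle\varphi(g_i,\dots,g_n,g_1,\dots,g_{i-1}),1\rangle .
\end{equation}
By Tradler's theorem (\cite{Tradler}), $\BV$ induces an operator of square zero on $HH^*(kG)$, and the Gerstenhaber bracket of homogeneous classes is
\begin{equation}\label{bracket}
[\alpha,\beta]=-(-1)^{(|\alpha|-1)|\beta|}\big(\BV(\alpha\cup\beta)-\BV(\alpha)\cup\beta-(-1)^{|\alpha|}\alpha\cup\BV(\beta)\big).
\end{equation}
Thus formulae for $\cup$ and $\BV$ determine the whole BV structure.

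For a group $H$, the complex $C^*(H,k)$ computing $H^*(H,k)$ consists of the maps $\psi:H^n\to k$ that vanish when some argument is $1$. Its differential is \eqref{differential} with the trivial actions on $k$. As usual, we identify $C^*(H,k)$ with $D^*(H)^H$ by
$$\psi[a_0,\dots,a_n]=\psi(a_0^{-1}a_1,\dots,a_{n-1}^{-1}a_n),\qquad \psi(h_1,\dots,h_n)=\psi[1,h_1,h_1h_2,\dots,h_1\cdots h_n].$$

\section{The realization of the additive decomposition}

For $\varphi\in C^n(kG)$, define the \emph{coordinates} $\varphi_z:G^{n+1}\to k$, $z\in G$, by
\begin{equation}\label{coordinates}
\varphi[a_0,\dots,a_n]=a_0\,\varphi(a_0^{-1}a_1,\dots,a_{n-1}^{-1}a_n)\,a_n^{-1}=\sum_{z\in G}\varphi_z[a_0,\dots,a_n]\,z.
\end{equation}
The cochain is recovered from
\begin{equation}\label{recover}
\varphi(g_1,\dots,g_n)=\varphi[1,g_1,g_1g_2,\dots,g_1\cdots g_n]\,g_1\cdots g_n.
\end{equation}
These two formulae identify $C^n(kG)$ with the space of normalized functions $G^{n+1}\to kG$ that satisfy $\varphi[ga_0,\dots,ga_n]=g\,\varphi[a_0,\dots,a_n]\,g^{-1}$ for all $g\in G$. In coordinates, this condition reads
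\begin{equation}\label{equivariance}
\varphi_{g^{-1}zg}[a_0,\dots,a_n]=\varphi_z[ga_0,\dots,ga_n].
\end{equation}

\begin{Lem}\label{splitting}
The map $\varphi\mapsto(\varphi_x)_{x\in X}$ is an isomorphism of complexes
$$C^*(kG)\stackrel{\sim}{\longrightarrow}\bigoplus_{x\in X}D^*(G)^{C_G(x)}.$$
\end{Lem}

\begin{proof}
By \eqref{equivariance}, $\varphi_x$ is $C_G(x)$-invariant and determines the coordinates at all conjugates of $x$. Conversely, given $f_x\in D^n(G)^{C_G(x)}$ for $x\in X$, put $\varphi_{g^{-1}xg}[a_0,\dots,a_n]=f_x[ga_0,\dots,ga_n]$. This is well defined, since $g^{-1}xg$ determines the coset $C_G(x)g$, and it satisfies \eqref{equivariance}. So the map is bijective.

Now put $g_i=a_{i-1}^{-1}a_i$ in \eqref{differential}, and multiply by $a_0$ on the left and by $a_{n+1}^{-1}$ on the right. Since $a_0g_1=a_1$, $g_ig_{i+1}=a_{i-1}^{-1}a_{i+1}$ and $g_{n+1}a_{n+1}^{-1}=a_n^{-1}$, the result is
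\[(\delta\varphi)[a_0,\dots,a_{n+1}]=\sum_{i=0}^{n+1}(-1)^i\varphi[a_0,\dots,\widehat{a_i},\dots,a_{n+1}].\qedhere\]
\end{proof}

Lemmas \ref{prism} and \ref{splitting} already give the decomposition, and it remains to read off the maps. For $x\in X$, choose representatives $\gamma_{1,x}=1,\dots,\gamma_{n_x,x}$ of the right cosets of $C_G(x)$, and let $r_x:G\to C_G(x)$ be the associated retraction. The conjugates of $x$ are the distinct elements $x_i=\gamma_{i,x}^{-1}x\gamma_{i,x}$. For $g_1,\dots,g_n\in G$, we write
$$T_{i,x}(g_1,\dots,g_n)=(h_{i,1},\dots,h_{i,n})\in C_G(x)^n$$
for the sequence determined by
$$\gamma_{i,x}g_1=h_{i,1}\gamma_{s_1,x},\quad \gamma_{s_1,x}g_2=h_{i,2}\gamma_{s_2,x},\quad\dots,\quad \gamma_{s_{n-1},x}g_n=h_{i,n}\gamma_{s_n,x}.$$
Equivalently, $r_x(\gamma_{i,x}g_1\cdots g_j)=h_{i,1}\cdots h_{i,j}$ for all $j$.

\begin{Thm}\label{realization}
Define $\iota:C^*(kG)\to\bigoplus_{x\in X}C^*(C_G(x),k)$, and $\rho$ in the opposite direction, by
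\begin{align*}
(\iota\varphi)_x(h_1,\dots,h_n)&=\text{the coefficient of $x$ in }\ \varphi(h_1,\dots,h_n)\,h_n^{-1}\cdots h_1^{-1},\\
(\rho\psi)(g_1,\dots,g_n)&=\sum_{i=1}^{n_x}\psi\big(T_{i,x}(g_1,\dots,g_n)\big)\,x_i\,g_1\cdots g_n\qquad\text{for }\psi\in C^n(C_G(x),k).
\end{align*}
Then $\iota$ and $\rho$ are maps of complexes, $\iota\rho=\id$, and $\rho\iota$ is homotopic to the identity. In particular, they induce mutually inverse isomorphisms between $HH^*(kG)$ and $\bigoplus_{x\in X}H^*(C_G(x),k)$.
\end{Thm}

\begin{proof}
By Lemma \ref{prism}, it suffices to show that Lemma \ref{splitting} turns $\iota$ into $\bigoplus_x\res$ and $\rho$ into $\bigoplus_x r_x^*$. For $\iota$ this is \eqref{recover}. For $\rho$, let $\varphi$ be the cochain with $\varphi_x=r_x^*\psi$ and $\varphi_y=0$ for $y\in X\setminus\{x\}$. By \eqref{equivariance}, its coordinates vanish outside the class of $x$, and
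\begin{align*}
\varphi_{x_i}[1,g_1,\dots,g_1\cdots g_n]&=\psi[r_x(\gamma_{i,x}),r_x(\gamma_{i,x}g_1),\dots,r_x(\gamma_{i,x}g_1\cdots g_n)]\\
&=\psi[1,h_{i,1},\dots,h_{i,1}\cdots h_{i,n}]=\psi(h_{i,1},\dots,h_{i,n}).
\end{align*}
Hence $\varphi=\rho\psi$ by \eqref{recover}.
\end{proof}

\begin{Rem}
The summand indexed by $x$ in Lemma \ref{splitting} consists of the cochains for which $\varphi(g_1,\dots,g_n)$ always lies in the span of the elements $x_ig_1\cdots g_n$. This is the subcomplex of Cibils and Solotar (\cite{CS}), denoted by $\mathcal H_x^*$ in \cite{LZ}. The homotopy is explicit: it acts on each coordinate $\varphi_x$ by the operator $s$ of Lemma \ref{prism}. So we also recover the existence of an explicit deformation retract, first obtained in \cite[Theorem 4.3]{LWZ}.
\end{Rem}

\section{Another realization of the additive decomposition}

Put $\ep_n=(-1)^{n(n+1)/2}$, and define an involution $\tau$ of $C^n(kG)$ by
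$$(\tau\varphi)[a_0,\dots,a_n]=\ep_n\,\varphi[a_n,\dots,a_0].$$
Reversing $(a_0,\dots,a_{n+1})$ moves $a_i$ to position $n+1-i$, and $\ep_{n+1}=(-1)^{n+1}\ep_n$. Hence $\tau$ commutes with $\delta$. By \eqref{coordinates} and \eqref{recover},
\begin{equation}\label{reversal}
(\tau\varphi)(g_1,\dots,g_n)=\ep_n\,g_1\cdots g_n\,\varphi(g_n^{-1},\dots,g_1^{-1})\,g_1\cdots g_n.
\end{equation}

\begin{Thm}\label{second}
The conclusions of Theorem \ref{realization} also hold for the maps $\iota'$ and $\rho'$ given by
\begin{align*}
(\iota'\varphi)_x(h_1,\dots,h_n)&=\text{the coefficient of $x$ in }\ \ep_n\,h_1\cdots h_n\,\varphi(h_n^{-1},\dots,h_1^{-1}),\\
(\rho'\psi)(g_1,\dots,g_n)&=\ep_n\,g_1\cdots g_n\sum_{i=1}^{n_x}\psi\big(T_{i,x}(g_n^{-1},\dots,g_1^{-1})\big)\,x_i\qquad\text{for }\psi\in C^n(C_G(x),k).
\end{align*}
\end{Thm}

\begin{proof}
By \eqref{reversal}, $\iota'=\iota\tau$ and $\rho'=\tau\rho$.
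\end{proof}

\section{The cup product formula}

Let $x,y,z\in X$, $\psi\in C^n(C_G(x),k)$, $\chi\in C^m(C_G(y),k)$ and $h_1,\dots,h_{n+m}\in C_G(z)$. Write $a_p=h_1\cdots h_p$, with $a_0=1$. We define two products on $\bigoplus_{x\in X}C^*(C_G(x),k)$ by their $z$-components:
\begin{align*}
(\psi*\chi)_z(h_1,\dots,h_{n+m})&=\sum_{(i,j)\in I}\psi\big(T_{i,x}(h_1,\dots,h_n)\big)\,\chi\big(T_{j,y}(h_{n+1},\dots,h_{n+m})\big),\\
(\psi*'\chi)_z(h_1,\dots,h_{n+m})&=(-1)^{nm}\sum_{(i,j)\in I'}\psi\big(T_{i,x}(h_{m+1},\dots,h_{m+n})\big)\,\chi\big(T_{j,y}(h_1,\dots,h_m)\big),
\end{align*}
where $I=\{(i,j)\mid x_i\,a_ny_ja_n^{-1}=z\}$ and $I'=\{(i,j)\mid a_mx_ia_m^{-1}\,y_j=z\}$.

\begin{Thm}\label{cup}
We have $\psi*\chi=\iota(\rho\psi\cup\rho\chi)$ and $\psi*'\chi=\iota'(\rho'\psi\cup\rho'\chi)$. Consequently both products descend to cohomology, and the isomorphisms of Theorems \ref{realization} and \ref{second} are isomorphisms of graded algebras for $*$ and $*'$ respectively.
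\end{Thm}

\begin{proof}
For cochains $\varphi,\varphi'$ of degrees $n,m$ and arbitrary vertices, \eqref{coordinates} gives
\begin{align*}
(\varphi\cup\varphi')[a_0,\dots,a_{n+m}]&=\varphi[a_0,\dots,a_n]\,\varphi'[a_n,\dots,a_{n+m}],\\
\big(\tau(\tau\varphi\cup\tau\varphi')\big)[a_0,\dots,a_{n+m}]&=(-1)^{nm}\varphi[a_m,\dots,a_{m+n}]\,\varphi'[a_0,\dots,a_m].
\end{align*}
The second line follows from the first because $\ep_{n+m}\ep_n\ep_m=(-1)^{nm}$. Take $\varphi=\rho\psi$, $\varphi'=\rho\chi$ and $a_p=h_1\cdots h_p$. By the definition of $\rho$,
$$(\rho\psi)[a_p,\dots,a_{p+n}]=\sum_i\psi\big(T_{i,x}(h_{p+1},\dots,h_{p+n})\big)\,a_px_ia_p^{-1},$$
and similarly for $\chi$. The coefficients of $z$ in the two lines are therefore the two asserted formulae.
\end{proof}

\begin{Rem}\label{module}
Let $x=1$. Then $n_x=1$ and $T_{1,x}$ is the identity. As $a_n$ centralizes $z$, the set $I$ is empty unless $z=y$, in which case $I=\{(1,1)\}$. So $\psi*\chi$ is the ordinary cup product of $\psi|_{C_G(y)}$ with $\chi$, and the additive decomposition is one of graded $H^*(G,k)$-modules.
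\end{Rem}

\section{The $\BV$ operator formula}

\begin{Lem}\label{rotation}
For $\varphi\in C^n(kG)$ with $n\geq1$, and $z\in G$,
\begin{equation}\label{rot}
(\BV\varphi)_z[a_0,\dots,a_{n-1}]=\sum_{i=1}^n(-1)^{i(n-1)}\varphi_z[a_{i-1},\dots,a_{n-1},z^{-1}a_0,\dots,z^{-1}a_{i-1}].
\end{equation}
In particular, $\BV$ preserves each summand in Lemma \ref{splitting}.
\end{Lem}

\begin{proof}
For a cochain $\theta$ of degree $p$, \eqref{coordinates} says that
$$\theta_z[b_0,\dots,b_p]=\langle\theta(b_0^{-1}b_1,\dots,b_{p-1}^{-1}b_p),\,b_p^{-1}z^{-1}b_0\rangle.$$
Extend $a_0,\dots,a_{n-1}$ by the rule $a_{j+n}=z^{-1}a_j$. The quotients $g_j=a_{j-1}^{-1}a_j$ then satisfy $g_{j+n}=g_j$, and we obtain
\begin{align*}
(\BV\varphi)_z[a_0,\dots,a_{n-1}]&=\langle(\BV\varphi)(g_1,\dots,g_{n-1}),g_n\rangle,\\
\varphi_z[a_{i-1},\dots,a_{i-1+n}]&=\langle\varphi(g_i,\dots,g_{i+n-1}),1\rangle.
\end{align*}
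So \eqref{rot} is the definition \eqref{BVdef}.
\end{proof}

\begin{Thm}\label{BV}
For $x\in X$ and $\psi\in C^n(C_G(x),k)$, put
$$(\BV_x\psi)(h_1,\dots,h_{n-1})=\sum_{i=1}^n(-1)^{i(n-1)}\psi(h_i,\dots,h_{n-1},\,h_{n-1}^{-1}\cdots h_1^{-1}x^{-1},\,h_1,\dots,h_{i-1}).$$
Then $(\iota\BV\varphi)_x=\BV_x((\iota\varphi)_x)$ for $\varphi\in C^*(kG)$, and $\BV\rho\psi=\rho\BV_x\psi$. Hence the isomorphism of Theorem \ref{realization} carries $\BV$ to $\bigoplus_{x\in X}\BV_x$.
\end{Thm}

\begin{proof}
The right side of \eqref{rot}, with $z=x$, defines an operator on $D^*(S)^{C_G(x)}$ both for $S=G$ and for $S=C_G(x)$. These operators commute with $\res$, and also with $r_x^*$ because $r_x(x^{-1}a)=x^{-1}r_x(a)$. For $S=C_G(x)$ the operator is $\BV_x$. Indeed, for $a_j=h_1\cdots h_j$ $(0\leq j<n)$, the periodic sequence of quotients $g_j$ in the preceding proof begins with $h_1,\dots,h_{n-1},h_{n-1}^{-1}\cdots h_1^{-1}x^{-1}$.
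\end{proof}

Together with \eqref{bracket}, Theorems \ref{cup} and \ref{BV} express the Lie bracket in terms of the additive decomposition.

\begin{Cor}
The map sending $\psi\in C^n(G,k)$ to the cochain $(g_1,\dots,g_n)\mapsto\psi(g_1,\dots,g_n)g_1\cdots g_n$ embeds $H^*(G,k)$ as a BV subalgebra of $HH^*(kG)$.
\end{Cor}

\begin{proof}
This map is $\rho$ on the summand $x=1$, so it is injective on cohomology. It preserves the unit, it is multiplicative by Remark \ref{module}, and its image is stable under $\BV$ by Theorem \ref{BV}. By \eqref{bracket}, the image is also closed under the bracket.
\end{proof}

\begin{Rem}
If $G$ is abelian, then $X=G$, every $n_x$ is $1$, and every $T_{1,x}$ is the identity. Write $x\otimes\psi$ for $\psi$ placed in the summand $x$. Our formulae become $(x\otimes\psi)*(y\otimes\chi)=xy\otimes(\psi\cup\chi)$ and $\BV(x\otimes\psi)=x\otimes\BV_x\psi$. This is the algebra isomorphism $HH^*(kG)\simeq kG\otimes H^*(G,k)$ of \cite{Holm,CS}, with the BV operator of \cite[Proposition 8.5]{LZ}.
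\end{Rem}

\begin{Rem}
The formula for $\BV$ under the realization $\iota'$ is omitted in \cite{LZ}. It also follows from \eqref{rot}, which gives
$$(\tau\BV\tau\varphi)_x[a_0,\dots,a_{n-1}]=(-1)^n\sum_{i=1}^n(-1)^{i(n-1)}\varphi_x[x^{-1}a_{n-i},\dots,x^{-1}a_{n-1},a_0,\dots,a_{n-i}].$$
Multiply all vertices by $x$ and replace $i$ by $n+1-i$. We get $(\iota'\BV\varphi)_x=-\BV_{x^{-1}}((\iota'\varphi)_x)$, where $\BV_{x^{-1}}$ is given by the formula of Theorem \ref{BV} with $x$ in place of $x^{-1}$.
\end{Rem}

\end{document}
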